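# Geodesic distance and metric completion for inextensible strings and incompressible membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The immersions of a closed $m$-manifold into $\mathbb R^d$, $d>m$, which induce a given volume form are the configurations of an inextensible string ($m=1$) or an incompressible membrane ($m\ge2$). Kinetic energy is a weak Riemannian metric on this space. We show that its geodesic distance does not change when paths may pass through arbitrary maps which do not increase volume. For strings, the distance is therefore exactly the $L^2$-distance, and the completion consists of all 1-Lipschitz loops. For membranes, the $L^2$-distance does not control the geodesic distance. For $m\ge3$ the only missing information is a current: the completion is the space of pairs consisting of an $L^2$-map and an integral cycle dominated by its mass distribution. This description fails for $m=2$.

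1. Introduction — the cost of moving an incompressible shape
2. Relaxing the constraint
3. Strings
4. Swept volume and crumpled membranes
5. The completion in dimension at least three
6. Examples

## 1. Introduction — the cost of moving an incompressible shape

A chain, or a film of ideal fluid moving freely in space, follows a geodesic of the kinetic energy metric on a space of volume preserving immersions. In shape analysis the same spaces appear when a curve is parametrized by arc length or a surface by area. In both settings one wants to know how far apart two configurations are, and which limiting objects lie at finite distance.

For a fluid filling a container these questions are classical. Shnirelman [18] proved that, for a cube of dimension at least three, the geodesic distance is bounded by a power of the $L^2$-distance. In dimension two the diameter is infinite, by Eliashberg and Ratiu [4]. In positive codimension the work has concerned the geodesic equation and the curvature: see Preston [14] for strings, and Molitor [10] and Bauer, Michor and Müller [3] for membranes. The $L^2$-distance is an evident lower bound for the geodesic distance. As far as we know, the corresponding upper bound and the metric completion have remained open, even for plane curves.

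Let $M$ be a closed connected oriented manifold of dimension $m\ge1$ with a volume form $\mu$, and let $d>m$. A smooth map $F:M\to\mathbb R^d$ induces a volume density $J(F)\mu$, where $J(F)\ge0$. We put
$$\mathcal I=\{F:J(F)=1\}\ \subset\ \mathcal S=\{F:J(F)\le1\}.$$
Maps in $\mathcal S$ need not be immersions. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\|\cdot\|_E$ for the $L^2$-norm over $E\subset M$. The length of a piecewise smooth path is $\int\|\partial_tF\|\,dt$. Taking the infimum over paths in $\mathcal I$ gives the geodesic distance $\operatorname{dist}$. Taking it over paths in $\mathcal S$ gives a distance $D$.

The set $\mathcal S$ is invariant under multiplication by $c\in[0,1]$. Hence
$$\|F-F'\|\le D(F,F')\le\|F\|+\|F'\|.$$
For the same reason, a path between $F,F'\in\mathcal S$ on which only $J\le1+\varepsilon$ may be used to estimate $D(F,F')$, with an error of at most $\varepsilon(\|F\|+\|F'\|)$.

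In section 2 we prove that $\operatorname{dist}=D$ on each regular homotopy class in $\mathcal I$, and that each class is dense in $(\mathcal S,D)$. The tools are convex integration, due to Nash [13] and Gromov [7], and Moser's method [11]. What has to be added is control of the velocity.

Section 3 treats strings. There $\mathcal S$ is convex, and the distance, the diameter and the completion are explicit. The relaxed constraint $|c'|\le1$ also occurs in the generalized solutions of the string equation of Şengül and Vorotnikov [15].

In section 4 we show that no inequality of Shnirelman's type holds for $m\ge2$. The obstruction is the bound on swept volume used by Michor and Mumford [9].

Section 5 contains the main result. For $m\ge3$ the completion is
$$\mathcal X=\{(a,T):\ a\in L^2(M,\mathbb R^d),\ T\text{ an integer rectifiable }m\text{-cycle in }\mathbb R^d,\ |T|\le a_*\mu\},$$
where $|T|$ is the mass measure of $T$. The topology is that of $L^2$-convergence of $a$ and weak convergence of $T$. One may think of a cloud of particles, some of which hold up a closed membrane. The passage between maps and chains through the Hurewicz theorem follows an idea of White [20]. Changing a cycle a few cells at a time goes back to Almgren [1].

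Section 6 gives examples. The last one shows that $\mathcal X$ is not the completion in general when $m=2$. In that dimension we identify the completion only as that of $(\mathcal S,D)$.

## 2. Relaxing the constraint

### 2.1. The approximation theorem

**Theorem.** *Let $f_0,f_1\in\mathcal I$ be regularly homotopic. Let $F_t$, $0\le t\le1$, be a smooth path in $\mathcal S$ from $f_0$ to $f_1$ which is constant near its ends. For every $\varepsilon>0$ and $0<\alpha<1$ there is a smooth path $f_t$ in $\mathcal I$ from $f_0$ to $f_1$ such that, for all $t$,*
$$\|\partial_t(f_t-F_t)\|_{C^\alpha}<\varepsilon,\qquad D(f_t,F_t)<\varepsilon.$$

In 2.2 we replace $F$ by a path of immersions with too little volume. In 2.3 we supply the missing volume.

### 2.2. From maps to immersions

We use the fundamental lemma of convex integration ([7, 2.4.1], [17, Chapter 2]) in the following form.

*Let $P$ be a compact manifold with boundary. Let $\Omega\subset P\times\mathbb R^d$ be open, with connected fibres $\Omega_p$ containing $0$. Let $b:P\to\mathbb R^d$ be smooth, with $b(p)$ in the convex hull of $\Omega_p$, and let $b=0$ near a closed set $P_0$. Then there is a smooth family of loops $\gamma(p,\cdot):\mathbb R/\mathbb Z\to\Omega_p$ with mean $b(p)$, vanishing for $p$ near $P_0$.*

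Choose a regular homotopy $h_t$ and $t_0>0$ such that $F=h=f_0$ on $[0,t_0]$ and $F=h=f_1$ on $[1-t_0,1]$. Let $\delta>0$ be small. Choose a smooth function $s(t)\in[\delta,1]$ which equals $1$ within $t_0/2$ of the ends and equals $\delta$ on $[t_0,1-t_0]$. Then $A=s\,dh$ is injective. Here $d$ differentiates along $M$ only.

Fix an embedding $(\varphi_1,\dots,\varphi_n):M\to\mathbb R^n$. For the induced metric we have $\sum\nabla\varphi_k\otimes d\varphi_k=\mathrm{Id}$. Therefore
$$dF-A=\sum_kb_k\otimes d\varphi_k,\qquad b_k=(dF-A)\nabla\varphi_k .$$
Starting with $g^0=F$, we construct paths $g^k$ for which
$$A^k=dg^k-\sum_{i>k}b_i\otimes d\varphi_i$$
is injective. This holds for $A^0=A$.

Given $g^{k-1}$, let $\Omega_{(t,x)}$ consist of those $\gamma$ in the open $\delta$-neighborhood of the segment $[0,b_k]$ for which $A^{k-1}+\gamma\otimes d\varphi_k$ is injective. Injectivity fails exactly on
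$$\{-A^{k-1}v:\ d\varphi_k(v)=1\}.$$
This set is empty or an affine space of dimension $m-1\le d-2$. So $\Omega_{(t,x)}$ is connected, contains $0$, and has $b_k$ in its convex hull.

Let $\gamma$ be given by the lemma, vanishing within $t_0/4$ of the ends. Using the corrugation formula of [19], put
$$g^k(t,x)=g^{k-1}(t,x)+\frac1\lambda\int_0^{\lambda\varphi_k(x)}\big(\gamma(t,x,\theta)-b_k(t,x)\big)\,d\theta .$$
The integral is periodic in its upper limit, and the phase does not depend on $t$. Thus
$$A^k=A^{k-1}+\gamma(t,x,\lambda\varphi_k)\otimes d\varphi_k+O(\lambda^{-1}),\qquad \|\partial_t(g^k-g^{k-1})\|_{C^\alpha}=O(\lambda^{\alpha-1}).$$
We choose $\lambda$ so large that $A^k$ is injective and both errors are less than $\delta$.

The last path $g^n$ consists of immersions, and
$$dg^n=A+(dF-A)C+O(\delta),\qquad C=\sum_k\theta_k\nabla\varphi_k\otimes d\varphi_k,\qquad 0\le\theta_k(t,x)\le1 .$$
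The endomorphism $C$ is symmetric and $0\le C\le\mathrm{Id}$. Up to $O(\delta)$, the differential $dg^n$ equals $dF\circ C$ on $[t_0,1-t_0]$, and equals $dF\circ(s\,\mathrm{Id}+(1-s)C)$ at the other times. In both cases $dF$ is composed with a map of norm at most $1$. So $J\le1+O(\delta)$ on the whole segment from $F_t$ to $g^n_t$.

Finally put $\tau=t(1-t)$ and $g=(1-\Lambda\delta\tau^2)g^n$, where $\Lambda$ is large and independent of $\delta$. Then $g$ is a path of immersions from $f_0$ to $f_1$, and
$$1-J(g)=\tau^2\cdot(\text{a smooth positive function}).\tag{1}$$
Both $\|\partial_t(g-F)\|_{C^\alpha}$ and $D(g_t,F_t)$ are $O(\delta)$. We now fix $\delta$ and $g$.

### 2.3. Restoring the volume

Give $M$ a metric with volume form $\mu$. For small $r$, write $u=\mathcal O(r^p)$ if $|\partial_t^j\nabla^ku|\le C_{jk}r^{p-k}$ for all $j,k$.

Choose a maximal $2r$-separated set $\{x_i\}$. Choose a partition of unity $\chi_i=\mathcal O(1)$ such that $\chi_i$ is supported in $B(x_i,3r)$ and bounded below on $B(x_i,r)$, uniformly in $i$ and $r$. The supports have bounded overlap. Let $y$ denote normal coordinates at $x_i$ divided by $r$.

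Let $\nu_i(t)$ be a unit normal vector of $g_t$ at $x_i$, parallel in $t$ for the normal connection. Its derivatives are uniformly bounded. Fix a nonzero $\beta\in C_c^\infty(\{|y|<1\})$, and add a bump in each of the disjoint balls $B(x_i,r)$:
$$\tilde g=g+r\,a_i(t)\beta(y)\nu_i(t).$$
If $a_i=\mathcal O(1)$, freezing the coefficients at $x_i$ gives
$$J(\tilde g)=J(g)+\sum_ie_i+R,\qquad e_i=J(g_t)(x_i)\Big(\sqrt{1+a_i^2|d_y\beta|^2}-1\Big),\qquad R=\mathcal O(r).$$
The norm of $d_y\beta$ is taken in the metric induced by $g_t$ at $x_i$.

We determine $a_i\ge0$ by
$$r^{-m}\int e_i\,\mu=r^{-m}\int\chi_i\,(1-J(g))\,\mu .$$
The left side is the square of a smooth odd function of $a_i$ which has positive derivative and tends to infinity. By (1), the right side is $\tau^2$ times a smooth positive function. All bounds here are uniform in $i$ and $r$. So $a_i$ is smooth, $a_i=\mathcal O(1)$, and $a_i(0)=a_i(1)=0$.

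The functions $\sigma_i=e_i-\chi_i(1-J(g))$ have integral zero, and $J(\tilde g)=1+\sum\sigma_i+R$. Choose $c(t)=1+\mathcal O(r)$ such that $\rho=J(c\tilde g)$ has mean $1$. Then
$$\rho-1=c^m\sum_i\sigma_i+R',\qquad R'=\mathcal O(r),\qquad\int R'\mu=0 .$$
The Poincaré lemma with compact supports, applied in the coordinates $y$, gives vector fields $X_i=\mathcal O(r)$ with $\operatorname{div}X_i=\sigma_i$. They depend linearly on $\sigma_i$ and are supported within distance $O(r)$ of $x_i$. The operator $\nabla\Delta^{-1}$ is bounded on every $C^k$. Hence
$$X=c^m\sum_iX_i+\nabla\Delta^{-1}R'=\mathcal O(r),\qquad\operatorname{div}X=\rho-1 .$$

For each $t$ put $\rho_u=1+u(\rho-1)$, and let $\psi_u$, $0\le u\le1$, be the flow of $-X/\rho_u$. Moser's computation gives $\psi_u^*(\rho_u\mu)=\mu$. Thus, for every smooth map $G$,
$$J(G\circ\psi_u)=\big(J(G)/\rho_u\big)\circ\psi_u .\tag{2}$$
In particular $f=c\,\tilde g\circ\psi_1$ is a path in $\mathcal I$. It has the required ends, since all corrections vanish at $t=0,1$.

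In the coordinates $y$, the field $X/\rho_u$ is bounded with all its derivatives in $y$ and $t$. The same then holds for its flow. So $f-g=\mathcal O(r)$, and $\|\partial_t(f-g)\|_{C^\alpha}=O(r^{1-\alpha})$.

To estimate $D(g_t,f_t)$, first follow $g_t\circ\psi_u$, then let the bumps grow linearly, and then rescale by $c$. We have $\rho_u\ge J(g)-O(r)$, and $e_i$ increases with $a_i$. By (2), $J\le1+O(r)$ along this path. Its length is $O(r)$, so $D(g_t,f_t)=O(r)$. Taking $r$ small proves Theorem 2.1. $\square$

### 2.4. The distance

**Corollary.** *If $f_0,f_1\in\mathcal I$ are regularly homotopic, then*
$$\boxed{\ \operatorname{dist}(f_0,f_1)=D(f_0,f_1).\ }$$
*The completion of each component of $\mathcal I$ is the completion $\overline{\mathcal S}$ of $(\mathcal S,D)$.*

**Proof.** A piecewise smooth path can be reparametrized to be smooth and constant near its ends. So the equality follows from 2.1. For density, let $f\in\mathcal I$ and $F\in\mathcal S$, and apply 2.1 to the broken line through $f,0,F,0,f$. $\square$

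## 3. Strings

Let $M=\mathbb R/\ell\mathbb Z$ and $\mu=ds$. Then $\mathcal I$ consists of the closed unit speed curves of length $\ell$. The regular homotopy classes are given by the rotation index if $d=2$, and there is only one if $d\ge3$.

**Theorem.** *On each component of $\mathcal I$,*
$$\boxed{\ \operatorname{dist}(c_0,c_1)=\|c_0-c_1\|.\ }$$
*The completion of each component is the set of all 1-Lipschitz loops, with the $L^2$-distance. Its diameter modulo translations is $\ell^{3/2}/\pi$. A shortest path from $c_0$ to $c_1$ exists in $\mathcal I$ only if $c_1$ is a translate of $c_0$.*

**Proof.** The set $\mathcal S=\{|c'|\le1\}$ is convex. So $D$ is the $L^2$-distance, and $\overline{\mathcal S}$ is the set of 1-Lipschitz loops. Now apply 2.4.

For such a loop with mean zero, Wirtinger's inequality gives $\|c\|\le\ell^{3/2}/2\pi$. A round circle of length $\ell$ and its negative realize twice this bound.

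A shortest path must run along the straight segment. Its midpoint has unit speed only if $c_0'=c_1'$. $\square$

Theorem 2.1 controls velocities in every $C^\alpha$ with $\alpha<1$. So if length is measured in the Sobolev norm $H^s$, $0\le s<1$, the geodesic distance on each component is again $\|c_0-c_1\|_{H^s}$.

This fails for $s=1$. In a Hilbert space, paths whose lengths tend to that of the chord come arbitrarily close to its midpoint, and an $H^1$-limit of unit speed curves has unit speed.

## 4. Swept volume and crumpled membranes

From now on $m\ge2$.

### 4.1. The current of a map

Let $T(F)$ be the cycle $\omega\mapsto\int_MF^*\omega$. Along a path in $\mathcal S$, Stokes' theorem gives the swept volume bound, as in [9]:
$$|\partial_tT(F)(\omega)|\le\sup|d\omega|\int|\partial_tF|\,J(F)\,\mu .$$
Therefore
$$\boxed{\ |T(F)(\omega)-T(F')(\omega)|\le\mu(M)^{1/2}\sup|d\omega|\cdot D(F,F').\ }\tag{3}$$

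We use the following results of Federer and Fleming. All chains and flat norms have integer coefficients, and $\mathbf M$ denotes mass.

**(G1)** A weak limit $T$ of integer rectifiable cycles $T_k$ of bounded mass is an integer rectifiable cycle, and the convergence holds in the local flat topology [16, §§27, 31]. Let $Q$ be bounded and open, and let $Q^s$ be the set of points at distance more than $s$ from its complement. By slicing [16, §28], along a subsequence, $T_k\llcorner Q^s\to T\llcorner Q^s$ in flat norm for almost every $s>0$.

**(G2)** A compactly supported integer rectifiable current $T$ is a flat limit of polyhedral chains whose masses tend to $\mathbf M(T)$. These may be taken to be cycles if $T$ is one. The flat norm of a polyhedral chain may be computed with polyhedral chains. See [5, 4.2.20–4.2.23] and [6].

If the given currents lie in a closed cube, the chains in (G2) may be taken in that cube too. Indeed, the nearest point projection onto a cube is piecewise linear and 1-Lipschitz.

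For $F\in\mathcal S$ we have $|T(F)|\le F_*\mu$, and this inequality passes to limits. By (3) and (G1), the map $F\mapsto(F,T(F))$ extends to a continuous map
$$\Theta:\overline{\mathcal S}\to\mathcal X .$$

### 4.2. Parts without volume move in straight lines

A *ball* will mean a smoothly embedded closed $m$-ball in $M$. Let $N$ be the complement of the interiors of finitely many disjoint balls, possibly none.

**Lemma.** *Let $H_t$, $0\le t\le1$, be a path in $\mathcal S$ with $J(H_t)=0$ on $N$. Then*
$$D(H_0,H_1)\le\int_0^1\|\partial_tH\|_{M\setminus N}\,dt+\|H_1-H_0\|_N .$$

**Proof.** Triangulate $N$ so finely that all straight segments in its simplices have length at most $\eta$. Let $x_j$ be the barycenters of the $m$-simplices. Choose cutoff functions $0\le\zeta_j,\zeta'_j\le1$, compactly supported in the interior of the $j$-th simplex, with $\zeta_j=1$ near the support of $\zeta'_j$. Define a smooth map $\kappa:M\to M$ by
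$$\kappa(x)=x_j+(1-\zeta_j(x))(x-x_j)$$
on that simplex, and as the identity outside $N$. Put
$$\hat H_t=H_t\circ\kappa+\sum_j\zeta'_j\cdot\big((1-t)H_0(x_j)+tH_1(x_j)-H_t(x_j)\big).$$
On the support of $\zeta'_j$ this map has rank at most $1<m$. So $J(\hat H_t)=0$ on $N$.

The velocity of $\hat H$ is bounded independently of the cutoffs, and equals $H_1(x_j)-H_0(x_j)$ where $\zeta'_j=1$. Let these sets exhaust the simplices. The length of $\hat H$ then exceeds the asserted bound by at most $O(\eta)$.

The ends of $\hat H$ are $H_i\circ\kappa$. Replacing $\zeta_j$ by $u\zeta_j$, $0\le u\le1$, joins them to $H_i$ by paths in $\mathcal S$ of length $O(\eta)$. $\square$

### 4.3. Shnirelman's inequality fails

**Theorem.** *For $m\ge2$, the completion $\overline{\mathcal S}$ contains an isometric copy of $L^2(M,\mathbb R^d)$, on which $\Theta(a)=(a,0)$. If $f\in\mathcal I$ and $T(f)\ne0$, for example if $f$ is an embedding, then there are $f_k$ in the component of $f$ with*
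$$\|f_k-f\|\to0,\qquad\inf_k\operatorname{dist}(f_k,f)>0 .$$

**Proof.** Two maps with $J=0$ are joined through $0$ by maps with $J=0$. By 4.2 with $N=M$, their distance is their $L^2$-distance. These maps are dense in $L^2$, since they include all sums $\sum\zeta_jp_j$ with $p_j\in\mathbb R^d$. Their currents vanish. This proves the first assertion.

For the second, use 2.4 to approximate the copy of the $L^2$-map $f$ by immersions $f_k$. Then $T(f_k)\to0$, and (3) applies. $\square$

## 5. The completion in dimension at least three

In this section $m\ge3$. We first construct points of $\overline{\mathcal S}$ from discontinuous data, which can be cut and pasted.

### 5.1. Patches

Let $\Sigma$ be the standard $m$-simplex. A *patch* $(B,w,A)$ consists of:

- a ball $B$;
- a smooth map $w$ from a neighborhood of $B$ to $\Sigma$, which takes values in $\partial\Sigma$ outside a compact subset of the interior of $B$, and has degree one;
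- an affine map $A:\Sigma\to\mathbb R^d$ with $J(A\circ w)\le1$.

The patch carries the oriented simplex $A(\Sigma)$. For a finite family $Z$ of patches, $[Z]$ denotes the sum of these simplices, as a current.

**Lemma.** *Let finitely many oriented $m$-simplices in $\mathbb R^d$ have total volume less than $\mu(O)$, where $O\subset M$ is open. After subdividing them and discarding degenerate ones, we can carry them by patches on disjoint balls in $O$. Each ball may be taken to have at most twice the volume of its simplex.*

**Proof.** Let $b_0,\dots,b_m$ be the barycentric coordinates of $\Sigma$. Let $\vartheta$ be smooth and nondecreasing, vanishing exactly on a short interval $[0,\delta]$. Put $S=\sum_i\vartheta(b_i)$ and $w_i=\vartheta(b_i)/S$. This map $w:\Sigma\to\Sigma$ has degree one, sends a neighborhood of $\partial\Sigma$ into $\partial\Sigma$, and has Jacobian
$$S^{-m}\sum_iw_i\prod_{j\ne i}\vartheta'(b_j)\ge0 .$$
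Restrict it to a large smooth ball inside $\Sigma$. The volume density of $A\circ w$ has integral $\operatorname{vol}A(\Sigma)$. If $\mu(B)>\operatorname{vol}A(\Sigma)$, this density is dominated by a smooth positive one with integral $\mu(B)$. Moser's theorem for manifolds with boundary [2] then gives a patch on $B$.

Now choose finitely many disjoint cubes in $O$, in volume preserving charts, whose total volume exceeds that of the simplices. Subdivide the simplices finely. Cut from the cubes disjoint slabs of slightly larger volumes than the simplices, and take in each slab a ball which almost fills it. $\square$

### 5.2. Configurations

A *configuration* is a map $u\in L^2(M,\mathbb R^d)$ together with a finite family $Z$ of patches on disjoint balls, such that $u=A_i\circ w_i$ on $B_i$ and $\partial[Z]=0$. On the *free set* $N=M\setminus\bigcup\operatorname{int}B_i$, the map $u$ is arbitrary.

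Let $\mathcal K$ be the abstract simplicial complex whose vertices are the points of $\mathbb R^d$, and whose simplices are the finite sets lying in an affine $(m-1)$-plane. It contains every set of at most $m$ vertices, so it is $(m-2)$-connected. Since $m\ge3$, it is simply connected and $\pi_{m-1}(\mathcal K)=H_{m-1}(\mathcal K)$. Let $q:\mathcal K\to\mathbb R^d$ be the identity on vertices and affine on simplices.

We call a map $v$ into a simplicial complex *smooth* if only finitely many of its barycentric coordinates are nonzero and these are smooth. We need two remarks.

First, a continuous map on a compact manifold can be made smooth without changing it near a closed set where it is already smooth. To see this, mollify the functions $(v_p-\delta)_+$, keeping their supports inside $\{v_p>0\}$. Glue them to $v_p$ by a cutoff, and divide by their sum. The result is homotopic to $v$ along straight lines.

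Second, $J(q\circ v)=0$ for smooth $v:N\to\mathcal K$. Indeed, $N$ is a finite union of closed sets, each of which is mapped into an $(m-1)$-plane, and the union of their interiors is dense.

Each $A_i$ induces a simplicial map $A_{i\sharp}:\partial\Sigma\to\mathcal K$. A *filling* of $Z$ is a map which equals $A_i\circ w_i$ on $B_i$ and $q\circ v$ on $N$, where $v:N\to\mathcal K$ is smooth and agrees with $A_{i\sharp}\circ w_i$ near $\partial B_i$. A filling belongs to $\mathcal S$, and its current is $[Z]$.

**Lemma.** (a) *Fillings exist, and their restrictions to $N$ are dense in $L^2(N,\mathbb R^d)$.*

(b) *Any two fillings of $Z$ are joined by a path which is constant on the balls and has $J=0$ on $N$.*

**Proof.** (a) The manifold $N$ is connected and oriented. The only obstruction to extending the boundary values lies in
$$H^m(N,\partial N;\pi_{m-1}\mathcal K)=H_{m-1}(\mathcal K),$$
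and it equals $\pm\sum_i(A_{i\sharp})_*[\partial\Sigma]$.

Let $Y=\bigcup A_i(\partial\Sigma)$. Triangulate $Y$ so that the image of every facet of $\Sigma$ is a subcomplex. Then $Y$ is a subcomplex of $\mathcal K$. The maps $A_{i\sharp}$ and $A_i:\partial\Sigma\to Y\subset\mathcal K$ are homotopic, because on each facet both take values in one simplex of $\mathcal K$. As $\dim Y\le m-1$, a class in $H_{m-1}(Y)$ is determined by its current. Here that current is $\partial[Z]=0$. So an extension $v$ exists.

Since $\mathcal K$ is connected, we may prescribe the values of $v$ to be arbitrary vertices at the points $x_j$ of 4.2. Composing with $\kappa$ then approximates any function which is constant on the simplices of the triangulation. This gives density.

(b) Let $v,v'$ define the two fillings. Let $W\subset\operatorname{int}N$ be the union of the 0-handles and 1-handles of a handle decomposition of $N$. Then $W$ has the homotopy type of a graph. Dually, $N\setminus\operatorname{int}W$ is built from a collar of $\partial N$ with handles of index at most $m-2$. All homotopies below fix a neighborhood of $\partial N$.

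Since $\mathcal K$ is simply connected, $v$ is homotopic to a map $v_0$ which equals the vertex $0$ near $W$. Since $\mathcal K$ is $(m-2)$-connected, $v'$ is homotopic to a map $v_1$ which agrees with $v_0$ outside a compact subset of $\operatorname{int}W$. We may take these maps and homotopies smooth. On the segment from $q\circ v_0$ to $q\circ v_1$, the map is unchanged outside $W$ and is a multiple of $q\circ v_1$ on $W$. So $J=0$ on $N$ throughout. $\square$

By (b) and 4.2, $D(F,F')=\|F-F'\|$ for fillings of the same family. Thus every configuration defines a point
$$[u]\in\overline{\mathcal S},\qquad\Theta[u]=(u,[Z]),$$
namely the limit of any sequence of fillings which tends to $u$ in $L^2$. Changing $u$ on the free set moves $[u]$ by exactly the $L^2$-norm of the change. A patch with constant $A$ can be forgotten without changing $[u]$, since fillings of the larger family are fillings of the smaller one.

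### 5.3. Creating and collapsing cycles

**Lemma.** *Divide the patches of a configuration $u$ into groups, each of which carries a cycle. Obtain $u'$ by replacing all $A_i$ in some of the groups by constants, one constant for each such group. Then $D([u],[u'])\le2\|u-u'\|$.*

**Proof.** Form a complex $\mathcal K'$ by taking one copy of $\mathcal K$ for each group and adding all sets of at most $m$ vertices as simplices. It is $(m-2)$-connected. Map each $\partial B_i$ into the copy belonging to its group. The obstruction of 5.2(a) vanishes for each group separately, so there is a smooth extension $N\to\mathcal K'$.

If a group is to be collapsed to the point $c$, send each vertex $p$ of its copy to $(1-t)p+tc$. Send the vertices of the other copies to themselves. For each $t$ this is a simplicial map $\mathcal K'\to\mathcal K$. We obtain a straight path in $\mathcal S$, with $J=0$ on $N$, from a filling for $u$ to a filling for $u'$.

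By 5.2(b) we can prolong it at both ends to arbitrary fillings, without moving the balls. Apply 4.2 and pass to the limit. $\square$

Read backwards, the lemma creates cycles on free balls. We use it to replace a subfamily $Z_0$ of patches by a family $Z_1$ with $\partial[Z_1]=\partial[Z_0]$. The balls of $Z_1$ may meet those of $Z_0$, but no other balls of the configuration.

Suppose that further disjoint free balls, which also avoid those of $Z_1$, carry families $C^+$ and $C^-$ with
$$[C^-]=-[C^+],\qquad\partial[C^+]=\partial[Z_0].$$
The *exchange* consists of four steps, all with the same center $c$:
$$\text{create }C^+\cup C^-,\quad\text{collapse }Z_0\cup C^-,\quad\text{create }Z_1\cup C^-,\quad\text{collapse }C^+\cup C^- .$$
Before a creation we set the map equal to $c$ on the balls concerned.

Let $O$ be the union of all balls involved. Let $u,u'$ be the initial and final configurations, which agree outside $O$. Let $z$ be the map given by $C^\pm$ on their balls, and $z=c$ elsewhere. At every stage, the value at a point of $O$ is that of $u$, $u'$, $z$ or $c$. Hence, with an absolute constant $\Lambda$,
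$$D([u],[u'])\le\Lambda\big(\|u-c\|_O+\|u'-c\|_O+\|z-c\|_O\big).\tag{4}$$
Several exchanges on disjoint sets can be made simultaneously, each with its own center. Then (4) holds on the union of these sets, with the same $\Lambda$.

### 5.4. From smooth maps to configurations

**Lemma.** *Let $0<\theta<1$ and $\gamma=(1-\theta^m)/2$. Let $F,F'$ be smooth maps with $J\le\theta^{2m}$. There are configurations $u_j,u'_j$, having the same balls for each $j$, such that:*

- *$[u_j]\to F$ and $[u'_j]\to F'$;*
- *the diameters of their simplices tend to zero uniformly;*
- *the indicator functions of their free sets tend to $\gamma$ weakly in $L^2$.*

**Proof.** Take subdivisions of a smooth triangulation of $M$ with mesh tending to zero and uniformly nondegenerate simplices. Let $b_v$ be the barycentric coordinates. The secant map $F^1=\sum b_vF(v)$ tends to $F$ uniformly, together with its derivative on each simplex [12, §9].

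In each $m$-simplex $\sigma$, let $e$ expand the concentric copy $\theta\sigma$ linearly onto $\sigma$, and project the rest radially to $\partial\sigma$. The maps $(1-t)\mathrm{id}+te$ have Jacobian at most $\theta^{-m}$. So for fine triangulations the broken line
$$F,\qquad F^1,\qquad F^1\circ e=\sum(b_v\circ e)F(v)$$
is arbitrarily short, and on it $J\le\theta_1$ almost everywhere, for a fixed $\theta_1\in(\theta^m,1)$. The same holds for $F'$.

Fix such a triangulation. Mollify $F^1$, and replace the functions $b_v\circ e$ by a smooth partition of unity $w_v$ as in 5.2. These approximations converge uniformly, and their derivatives converge boundedly in measure. We get broken lines $H_t,H'_t$ of smooth maps, starting at $F,F'$. Their Jacobians are uniformly bounded. Outside a closed set of arbitrarily small measure, independent of $t$, they are at most $(1+\theta_1)/2$.

Hence there is a smooth function $\rho\ge(1+\theta_1)/2$ of mean $1$ which dominates all these Jacobians, with $\rho-1$ arbitrarily small in $L^{m+1}$. Then $X=\nabla\Delta^{-1}(\rho-1)$ is uniformly small. Let $\psi_u$ be its Moser flow. By (2), the path $F\circ\psi_u$ followed by $H_t\circ\psi_1$ lies in $\mathcal S$. It is arbitrarily short, and it ends at
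$$u=\sum(w_v\circ\psi_1)F(v).$$

Choose a ball $B_\sigma\subset\operatorname{int}\sigma$ which contains $\theta\sigma$ in its interior and has volume $(1-\gamma)\mu(\sigma)$. Outside the sets $\theta\sigma$, at most $m$ of the $w_v$ are nonzero at any point. So $u$ is a filling of a family of patches on the balls $\psi_1^{-1}(B_\sigma)$, whose simplices have vertices $F(v)$. The same balls serve for $F'$.

As the mesh tends to zero, the indicator function of $\bigcup B_\sigma$ tends weakly to $1-\gamma$. For each fixed triangulation, $\psi_1$ may be taken arbitrarily close to the identity. This gives the last assertion. $\square$

### 5.5. The main estimate

**Proposition.** *Let $F_k,F'_k\in\mathcal S$. If $\Theta F_k$ and $\Theta F'_k$ tend to the same $(a,T)\in\mathcal X$, then $D(F_k,F'_k)\to0$.*

**Proof.** It is enough to show that $\liminf D(F_k,F'_k)=0$ for all such sequences, so we may pass to subsequences. Multiplication by $\theta^2$ moves $F$ by at most $(1-\theta^2)\|F\|$. We may therefore assume $J\le\theta^{2m}$ for a fixed $\theta<1$.

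By 5.4 and a diagonal choice, we can replace $F_k,F'_k$ by configurations $u_k,u'_k$ with common balls. Their simplices have diameters tending to zero, and their free sets $N_k$ satisfy $1_{N_k}\rightharpoonup\gamma$. Both maps tend to $a$ in $L^2$. By (3), their cycles $P_k,P'_k$ tend to $T$.

Put $\nu=a_*\mu$ and fix an integer $n>8/\gamma$. Let $\eta>0$ be small. Constants below do not depend on $\eta$, and $o(1)$ refers to $k\to\infty$ with $\eta$ fixed.

*The cells.* Choose finitely many disjoint open cubes $K\subset\mathbb R^d$, of diameter at most $\eta$ and with $\nu(K)>0$, which miss less than $\eta$ of the mass of $\nu$. The measure $|T|\le\nu$ has no atoms. So, for almost every direction, all hyperplanes normal to it are $|T|$-null. We can thus cut each $K$ by $\nu$-null hyperplanes into $n$ open slabs $Q$ with
$$|T|(Q)<\gamma\,\nu(K)/8 .\tag{5}$$
Shrink the slabs slightly and pass to a subsequence. By (G1) we may assume that $\nu(\partial Q)=0$, and that $P_k\llcorner Q$ and $P'_k\llcorner Q$ tend to $T\llcorner Q$ in flat norm. The slabs still miss less than $\eta$ of the mass of $\nu$.

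Call a ball *good for $Q$* if both simplices which it carries lie in $Q$. Let $Z_Q,Z'_Q$ be the corresponding families of patches of $u_k,u'_k$. Let $Z_*,Z'_*$ be the families on the remaining balls.

The maps converge to $a$ in measure and the simplices become small. Hence the remaining balls have total volume at most $\eta+o(1)$. For the same reasons, and since $\nu(\partial Q)=0$, the mass of $P_k\llcorner Q-[Z_Q]$ tends to zero, and likewise with primes. So $[Z_Q]$ and $[Z'_Q]$ tend to $T\llcorner Q$ in flat norm. By (G2) there are polyhedral chains $E_Q,C_Q$ in $\overline K$ with
$$\partial E_Q=\partial[Z_Q]-\partial[Z'_Q],\qquad\mathbf M(E_Q)=o(1),$$
$$\partial C_Q=\partial[Z_Q],\qquad\mathbf M(C_Q)\le|T|(Q)+o(1).$$

*The spare volume.* Let $c_K$ be the center of $K$. By regularity of $\mu$ there are disjoint open sets $U_K\subset M$, independent of $k$, with
$$\mu(U_K)\ge\nu(K)/2,\qquad\sum_K\|a-c_K\|_{U_K}^2\le2\eta^2\mu(M).$$
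Change $u_k$ to the constant $c_K$ on $O_K=U_K\cap\operatorname{int}N_k$. This costs $O(\eta)+o(1)$. We have $\mu(O_K)\ge\gamma\nu(K)/2-o(1)$. By (5) and 5.1, for large $k$ the set $O_K$ has room for all the chains $E_Q$ with $Q\subset K$, together with $C_Q$ and $-C_Q$ for any one such $Q$.

*The exchanges.* We make $n$ rounds. In round $j$ we treat the $j$-th slab $Q$ of every cube simultaneously. We exchange $Z_Q$ for $Z'_Q$ together with patches carrying $E_Q$, using $[C^\pm]=\pm C_Q$ and the center $c_K$. Afterwards the balls of $C^\pm$ are free again, with value $c_K$. All values involved lie in $\overline K$. By (4), each round costs $O(\eta)$.

The configuration now consists of all the $Z'_Q$, all the $E_Q$, and $Z_*$. Its chain is a cycle, and so is $P'_k$. Thus
$$\partial\Big([Z_*]+\sum_QE_Q\Big)=\partial[Z'_*].$$
We make one more exchange, with center $0$. It replaces $Z_*$ and all the $E_Q$ by $Z'_*$. For $C^\pm$ we take copies of the simplices of $Z'_*$, with the two orientations. If $\eta$ is small, the free set has room for them, since its volume tends to $\gamma\mu(M)$.

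By the volume bound in 5.1, the set $O$ of this exchange has volume $O(\eta)+o(1)$, and $\|z\|_O$ is at most a constant times $\|u'_k\|_O+o(1)$. The current map and $u'_k$ are both within $O(\eta)+o(1)$ of $a$ in $L^2$. So by (4) the cost is at most a constant times
$$\|a\|_O+\eta+o(1).$$

We have reached a configuration with exactly the patches of $u'_k$. Correcting its values on the free set costs its $L^2$-distance from $u'_k$. This is at most the cost so far plus $\|u_k-u'_k\|$. Let $k\to\infty$ and then $\eta\to0$. Since $|a|^2$ is integrable, the total cost tends to zero. $\square$

### 5.6. The completion

**Theorem.** *Let $d>m\ge3$. For each component $\mathcal I_0$ of $\mathcal I$, the map $f\mapsto(f,T(f))$ extends to a homeomorphism*
$$\boxed{\ \overline{(\mathcal I_0,\operatorname{dist})}\ \cong\ \mathcal X .\ }$$
*In particular, for $f_k,f\in\mathcal I_0$ we have $\operatorname{dist}(f_k,f)\to0$ if and only if $f_k\to f$ both in $L^2$ and as currents.*

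**Proof.** By 2.4 we must show that $\Theta$ is a homeomorphism. It is continuous by 4.1. Since $\mathcal S$ is dense in $\overline{\mathcal S}$, Proposition 5.5 shows that $\Theta$ is injective and that its inverse is continuous on the image. Applied to pairs of subsequences, 5.5 also shows that $F_k$ is a Cauchy sequence whenever $\Theta F_k$ converges. It remains to prove that $\Theta(\overline{\mathcal S})$ is dense in $\mathcal X$.

Let $(a,T)\in\mathcal X$. The nearest point projection $\pi$ onto a large cube is 1-Lipschitz. So $(\pi\circ a,\pi_\#T)$ lies in $\mathcal X$ and is close to $(a,T)$. We may thus assume that $a$ is bounded and $T$ has compact support. By (G2) there are polyhedral cycles $P_j\to T$, in a fixed cube, with converging masses. Then $|P_j|\to|T|$ weakly.

Cover that cube by finitely many small grid cubes $K$ with $\nu(\partial K)=0$, where $\nu=a_*\mu$. Subdivide $P_j$ along them. Let $\theta<1$ be close to $1$. Choose disjoint nonempty open sets $O_K\subset M$, close in measure to $a^{-1}(K)$, with $\mu(O_K)>\theta^m\nu(K)$. For large $j$, Lemma 5.1 lets $O_K$ carry the part of $P_j$ in $K$, rescaled by $\theta$.

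Extending by $a$ on the free set gives a configuration $u$. If the grid is fine, $\theta$ is close to $1$, the sets $O_K$ are close to $a^{-1}(K)$ and $j$ is large, then $\Theta[u]$ is as close to $(a,T)$ as we wish. $\square$

## 6. Examples

### 6.1. Bendings and the eversion of the sphere

Suppose that regularly homotopic immersions $f_0,f_1\in\mathcal I$ induce the same Riemannian metric. The maps $(1-t)f_0+tf_1$ do not increase lengths for this metric, so they lie in $\mathcal S$. By 2.4,
$$\operatorname{dist}(f_0,f_1)=\|f_0-f_1\| .$$
For instance, the unit sphere $f:S^2\to\mathbb R^3$ is regularly homotopic to $-f$, by the Smale–Hirsch theorem [8]. The infimum of the lengths of area preserving eversions from $f$ to $-f$ is therefore $2\|f\|=4\sqrt\pi$.

### 6.2. The cost of crumpling a hypersurface

Let $d=m+1\ge3$, and let $f\in\mathcal I$ be an embedding which encloses the volume $V$. Take $\omega=x_1\,dx_2\wedge\dots\wedge dx_d$ in (3). It follows that the distance from $f$ to the copy of $L^2$ in 4.3 is at least $V\mu(M)^{-1/2}$. This applies in particular to the point with $\Theta=(f,0)$, in which every particle has the same position as in $f$.

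### 6.3. Surfaces remember their genus

Let $M=S^2$ and $d=3$. Let $T$ be a torus of revolution of area $\mu(M)$, and let $a$ be a measurable map with $a_*\mu=|T|$. Then $(a,T)\in\mathcal X$. We claim that it is not in the image of $\Theta$.

Suppose that $F_k\in\mathcal S$ and $\Theta F_k\to(a,T)$. The area of $F_k$ in any closed set disjoint from the torus tends to zero. Projecting along the axis, we see that for large $k$ the image of $F_k$ misses a line $L$ parallel and close to the axis. Let $U$ be a thin solid torus around the core circle, fibred by circles of revolution. In the same way, the circles which meet the image of $F_k$ fill a subset of $U$ whose volume tends to zero.

If $C$ is one of the other circles, then $\mathbb R^3\setminus(L\cup C)$ is the complement of a Hopf link and has $\pi_2=0$. So $F_k$ is null-homotopic in it, and the winding number $n_k$ of $F_k$ vanishes on $C$.

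By the isoperimetric inequality the functions $n_k$ are bounded in $L^{3/2}(\mathbb R^3)$. Hölder's inequality then gives $\int_U|n_k|\to0$. But $T(F_k)\to T$ forces $n_k$ to converge weakly, up to sign, to the indicator function of the solid torus. This is a contradiction, so Theorem 5.6 does not extend to $m=2$.

## References

1. F. J. Almgren, The homotopy groups of the integral cycle groups, *Topology* 1 (1962).
2. A. Banyaga, Formes-volume sur les variétés à bord, *Enseign. Math.* 20 (1974).
3. M. Bauer, P. W. Michor, O. Müller, Riemannian geometry of the space of volume preserving immersions, *Differential Geom. Appl.* 49 (2016).
4. Y. Eliashberg, T. Ratiu, The diameter of the symplectomorphism group is infinite, *Invent. Math.* 103 (1991).
5. H. Federer, *Geometric Measure Theory*, Springer, 1969.
6. W. H. Fleming, Flat chains over a finite coefficient group, *Trans. Amer. Math. Soc.* 121 (1966).
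7. M. Gromov, *Partial Differential Relations*, Springer, 1986.
8. M. W. Hirsch, Immersions of manifolds, *Trans. Amer. Math. Soc.* 93 (1959).
9. P. W. Michor, D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, *Doc. Math.* 10 (2005).
10. M. Molitor, Remarks on the space of volume preserving embeddings, *Differential Geom. Appl.* 52 (2017).
11. J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).
12. J. R. Munkres, *Elementary Differential Topology*, Princeton University Press, 1966.
13. J. Nash, $C^1$ isometric imbeddings, *Ann. of Math.* 60 (1954).
14. S. C. Preston, The geometry of whips, *Ann. Global Anal. Geom.* 41 (2012).
15. Y. Şengül, D. Vorotnikov, Generalized solutions for inextensible string equations, *J. Differential Equations* 262 (2017).
16. L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
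17. D. Spring, *Convex Integration Theory*, Birkhäuser, 1998.
18. A. I. Shnirelman, On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid, *Math. USSR-Sb.* 56 (1987).
19. M. Theillière, Convex integration theory without integration, *Math. Z.* 300 (2022).
20. B. White, Existence of least-area mappings of $N$-dimensional domains, *Ann. of Math.* 118 (1983).
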